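\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,tikz,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\ZA}{\mathcal{Z}(\mathcal{A})}
\newcommand{\ZCY}{Z_{\mathrm{CY}}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\CYA}{Z_{\mathrm{CY}}(\mathrm{Ann})}
\newcommand{\hCYA}{\hat{Z}_{\mathrm{CY}}(\mathrm{Ann})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\rot}{\mathbin{\overline{\otimes}}}
\newcommand{\sot}{\mathbin{\overline{\otimes}_{\mathrm{st}}}}
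\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Kar}{\mathrm{Kar}}
\newcommand{\htr}{\mathrm{hTr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defend}{\hfill$\triangle$}

\begin{document}

\title{Reduced Tensor Product as a Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tham showed that stacking of annuli in Crane-Yetter theory
corresponds to an explicit ``reduced'' tensor product on the
Drinfeld center of a premodular category.
We give a short proof.
A single handle slide shows that each structure map of the
reduced tensor product is the constant term of the corresponding
map on the annulus, so no coherence axiom has to be checked
in the center.
\end{abstract}
\maketitle

\section{Introduction}

Crane-Yetter theory \cite{CY} is a four-dimensional TQFT built from a
premodular category $\cA$. To a surface $\Sigma$ it assigns a category
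$\ZCY(\Sigma)$, made from $\cA$-colored ribbon graphs in
$\Sigma\times[0,1]$. When two surfaces are glued along a circle, their
categories are tensored over the category $\CYA$ of the annulus
\cite{Co,KT}, which is monoidal under the stacking product $\sot$.
As a linear category, $\CYA$ is the Drinfeld center $\ZA$, but $\sot$
is not the usual tensor product of $\ZA$.

Tham \cite{T1} found a formula for it, the \emph{reduced tensor product}
$\rot$. His main theorem, reproved here as Theorem~\ref{t:main}, says that
\begin{equation}\label{e:main}
\begin{tikzcd}
(\cA,\ot) \ar[r,"\htr"] \ar[d,"I"']
& (\hA,\hot) \ar[ld,"G"'] \ar[d,"\Kar"] \ar[r,"H","\simeq"']
& (\hCYA,\sot) \ar[d,"\Kar"]
\\
(\ZA,\rot)
& (\Kar(\hA),\hot) \ar[l,"\Kar(G)","\simeq"'] \ar[r,"\Kar(H)"',"\simeq"]
& (\CYA,\sot)
\end{tikzcd}
\end{equation}
is a commutative diagram of pivotal tensor functors, with equivalences
as marked. Here
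\begin{itemize}
\item $\hA$ is the horizontal trace of $\cA$, and $\htr$ is the inclusion
(Definition~\ref{d:hA});
\item $I$ is induction to the center, and $G$ is its extension to $\hA$
(Definition~\ref{d:IG});
\item $\hCYA$ is the skein category of the annulus, and $H$ wraps a diagram
around the annulus (Section~\ref{s:cy});
\item $\rot$ comes with explicit associativity, unit, duality and pivotal
maps (Definition~\ref{d:red});
\item $\Kar$ denotes idempotent completion, and the embedding into it.
\end{itemize}

The proof in \cite{T1} (see also \cite{T3}) starts inside $\ZA$.
Separate graphical arguments show that $\rot$ is defined, associative,
unital, rigid and pivotal. Computations from \cite{T2} then make $I$ a
tensor functor, a further one extends this to $G$, and the fact that
$\Kar(G)$ is an equivalence is taken from \cite{KT}.

We go in the opposite direction. A morphism $t$ of $\hA$ has one component
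for each simple object running around the annulus. Up to a scalar, let
$E(t)$ be the component of the unit object, the \emph{constant term}.
A half-braiding $\ga$ gives an idempotent $P_\ga$ in $\hA$, and a handle
slide shows that
\begin{equation}\label{e:idea}
P_\ga\, t=P_\ga\, E(P_\ga t),\qquad t\,P_\ga=E(tP_\ga)\,P_\ga .
\end{equation}
From this we get an equivalence $\Phi:\ZA\to\Kar(\hA)$ whose inverse on
morphisms is $E$. Pull the stacking product back along $\Phi$.
All the axioms then hold automatically, and taking constant terms returns
Tham's formulas, normalizations included. For example, the projector that
defines $\rot$ is $E(P_\ga\hot P_\mu)$.

We use the definitions of \cite{T1} but none of its results, and the
equivalence $\Kar(G)$ is obtained along the way. Besides basic facts on
fusion categories, we quote only the description of the skein category
recalled at the start of Section~\ref{s:cy}, which \cite{T1} quotes as well.

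Several ingredients are known. The relation between $\ZA$ and $\hA$ goes
back to Ocneanu's tube algebra \cite{O}; for the idempotents $P_\ga$ and the
linear equivalence, see Kirillov \cite{Kir} and Hardiman \cite{Har}.
Lemma~\ref{l:slide} is a form of the usual sliding lemma \cite{Kir}.
The closest precedent is a corollary in \cite[Section 3]{T1}.
There, after $\rot$ has been constructed and $G$ shown to be monoidal, Tham
writes down the tensor structure of $\Phi$ and relates $P_\ga\hot P_\mu$ to
his projector, as in Proposition~\ref{p:objects}(a) below.
What we add is the use of \eqref{e:idea} to obtain this relation first and
to derive the entire structure from it. The form of \eqref{e:idea} is that
of the Pimsner--Popa pull-down identity for a Jones projection \cite{PP}.

For symmetric $\cA$, the product $\rot$ is due to Wasserman \cite{Was}.
Ben-Zvi, Brochier and Jordan \cite{BZBJ} describe stacking in factorization
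homology as a relative tensor product over the reflection equation algebra.
Mousaaid and Savage \cite{MS} treat the product of diagrams on a cylinder
algebraically.

\subsection*{Notation and Conventions}

Let $\cA$ be a ribbon fusion category over an algebraically closed field of
characteristic zero. Without loss of generality $\cA$ is strict pivotal.
Juxtaposition means tensor product for objects and composition for
morphisms, and $1$ is an identity morphism. The duality maps are
$\ev_A:A^*A\to\one$ and $\coev_A:\one\to AA^*$.
Diagrams are read downward, and in the braiding $c_{A,X}$ the strand $A$
passes under $X$.

Let $X_i$ represent the simple objects, with $X_1=\one$; a subscript $X_i$ is
shortened to $i$. The numbers $d_i=\dim X_i$ and $\cD=\sum_i d_i^2$ are
nonzero \cite{ENO}. Fix square roots of them, with $\sqrt{d_1}=1$.
Bases $a_k$ of $\Hom(U,V)$ and $b_k$ of $\Hom(V,U)$ are \emph{dual} if
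$\tr(b_ka_{k'})=\delta_{kk'}$. Taking such bases for each $U=X_i$, we have
\begin{equation}\label{e:res}
1_V=\sum_{i,k}d_i\,a_kb_k .
\end{equation}

A half-braiding on $X$ is a natural family of isomorphisms
$\ga_A:AX\to XA$ with $\ga_{AB}=(\ga_A\ot1)(1\ot\ga_B)$.
The pairs $(X,\ga)$ and their intertwiners form the category $\ZA$, which is
finite semisimple \cite{ENO}. Every $X$ has the half-braidings $c_{A,X}$ and
$c_{X,A}^{-1}$, written $c$ and $c^{-1}$. Half-braidings $\ga$ on $X$ and
$\mu$ on $Y$ give the half-braiding
$(\ga\ot\mu)_A=(1\ot\mu_A)(\ga_A\ot1)$ on $XY$.

\section{Half-Braidings in the Horizontal Trace of $\cA$}\label{s:htr}

In this section we prove \eqref{e:idea} and construct the equivalence
$\Phi$. The braiding of $\cA$ is not needed yet.

\begin{definition}\label{d:hA}
The \emph{horizontal trace} $\hA$ has the objects of $\cA$.
The space $\Hom_{\hA}(X,Y)$ is spanned by symbols $[\psi]$, where $A\in\cA$
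and $\psi:AX\to YA$. They are linear in $\psi$ and satisfy
\begin{equation}\label{e:around}
[(1\ot f)\chi]=[\chi(f\ot1)]
\qquad\text{for }\chi:BX\to YA,\quad f:A\to B .
\end{equation}
Composition is $[\varphi][\psi]=[(\varphi\ot1)(1\ot\psi)]$.
Taking $A=\one$ gives the functor $\htr:\cA\to\hA$.
\defend
\end{definition}

By semisimplicity,
\begin{equation}\label{e:comp}
\Hom_{\hA}(X,Y)\simeq\bigoplus_i\Hom_\cA(X_iX,YX_i),\qquad
[\psi]\mapsto\Big(d_i\sum_k(1\ot b_k)\,\psi\,(a_k\ot1)\Big)_i ,
\end{equation}
with $a_k,b_k$ as in \eqref{e:res} for $V=A$.
In particular $\cA$ is a subcategory of $\hA$.
The letters $f,g$ always denote morphisms of $\cA$.

\begin{definition}
The \emph{constant term} $E(t)\in\Hom_\cA(X,Y)$ of $t\in\Hom_{\hA}(X,Y)$ is
$\cD$ times its component at $i=1$.
For any natural family $\ga_A:AX\to XA$, put
$P_\ga=\cD^{-1}\sum_i d_i[\ga_i]$.
\defend
\end{definition}

Comparing components, we see that
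\begin{equation}\label{e:E}
E(ftg)=fE(t)g,\qquad E(P_\ga)=\ga_\one,\qquad
P_\mu f=fP_\ga\iff f\text{ intertwines }\ga\text{ and }\mu .
\end{equation}

Let $\ga$ be a half-braiding on $X$. The outer strands of $AXA^*$ can be
joined across $X$, using $\ga$, or around the back of a cylinder
(the dotted lines are glued):
\[
\ga_A^\cup=\;
\begin{tikzpicture}[baseline=-3pt,line width=0.7pt]
\draw (0,-0.5)--(0,0.5) node[above]{\small$X$};
\draw (-0.55,0.5) node[above]{\small$A$} to[out=-90,in=180] (0,0)
  to[out=0,in=-90] (0.55,0.5) node[above]{\small$A^*$};
\node[circle,draw,thin,fill=white,inner sep=1pt] at (0,0) {\small$\ga$};
\end{tikzpicture}
\qquad\qquad
w_A^\cup=\;
\begin{tikzpicture}[baseline=-3pt,line width=0.7pt]
\draw (0,-0.5)--(0,0.5) node[above]{\small$X$};
\draw (-0.55,0.5) node[above]{\small$A$} to[out=-90,in=0] (-1,0);
\draw (0.55,0.5) node[above]{\small$A^*$} to[out=-90,in=180] (1,0);
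\draw[dotted] (-1,-0.5)--(-1,0.5);
\draw[dotted] (1,-0.5)--(1,0.5);
\end{tikzpicture}
\]
In formulas, these cups $AXA^*\to X$ and the corresponding caps
$X\to AXA^*$ are
\begin{align*}
\ga_A^\cup&=(1_X\ot\ev_{A^*})(\ga_A\ot1_{A^*}),
& w_A^\cup&=[\ev_A\ot1_{XA^*}],\\
\ga_A^\cap&=(1_A\ot\ga_{A^*})(\coev_A\ot1_X),
& w_A^\cap&=[1_{AX}\ot\coev_{A^*}] .
\end{align*}
It is immediate that the $w$'s are natural in $X\in\cA$, that
$w_A^\cup w_B^\cup=w_{BA}^\cup$, and that the contractible loops
$w_A^\cup w_A^\cap$ and $\ga_A^\cup\ga_A^\cap$ equal $\dim A$.
The zigzag identities give, for $\psi:AX\to YA$,
\begin{equation}\label{e:factor}
[\psi]=(1\ot\ev_{A^*})(\psi\ot1)\,w_A^\cap
=w_{A^*}^\cup\,(1\ot\psi)(\coev_{A^*}\ot1).
\end{equation}
As duality permutes the simple objects and preserves dimensions, it follows
that
\begin{equation}\label{e:P}
P_\ga=\frac1\cD\sum_i d_i\,\ga_i^\cup w_i^\cap
=\frac1\cD\sum_i d_i\,w_i^\cup\ga_i^\cap .
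\end{equation}

The next lemma is the one substantial computation in the paper. It says that
next to $P_\ga$ the two ways of joining strands agree.

\begin{lemma}\label{l:slide}
For a half-braiding $\ga$, we have $P_\ga w_A^\cup=P_\ga\ga_A^\cup$ and
$w_A^\cap P_\ga=\ga_A^\cap P_\ga$.
\end{lemma}

\begin{proof}
For all $i,j$ choose dual bases $a_k:X_i\to X_jA$ and $b_k:X_jA\to X_i$.
Bending their $A$-legs gives bases $a_k':X_iA^*\to X_j$ and
$b_k':X_j\to X_iA^*$, which are again dual. Consider
\[
S=\frac1\cD\sum_{i,j,k}d_id_j
\big[(1_X\ot a_k')(\ga_i\ot1_{A^*})(b_k\ot1_{XA^*})\big] .
\]
Move $a_k$ through $\ga$ by naturality, and sum over $i,k$ using
\eqref{e:res} for $V=X_jA$. This gives
\[
S=\frac1\cD\sum_j d_j\big[(1\ot\ev_{A^*})(\ga_{X_jA}\ot1_{A^*})\big]
=P_\ga\ga_A^\cup .
\]
Alternatively, move $a_k'$ around the cylinder by \eqref{e:around}, and sum
over $j,k$ using \eqref{e:res} for $V=X_iA^*$. This gives
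\[
S=\frac1\cD\sum_i d_i\big[(\ga_i\ot1_{A^*})(1\ot\ev_A\ot1_{XA^*})\big]
=P_\ga w_A^\cup .
\]
The second identity is the first rotated by $180^\circ$, that is, the first
for $\cA$ with both composition and tensor product reversed.
\end{proof}

By \eqref{e:P} and the lemma, two half-braidings $\alpha,\beta$ on the same
object satisfy
\begin{equation}\label{e:PP}
P_\alpha P_\beta=P_\alpha\Big(\frac1\cD\sum_i d_i\,\alpha_i^\cup\beta_i^\cap\Big).
\end{equation}
Taking $\alpha=\beta=\ga$ shows that $P_\ga$ is idempotent.

\begin{definition}
An idempotent $P$ of $\hA$ is \emph{absorbing} if $E(P)=1$, every composite
$Pt$ has the form $Pf$, and every composite $tP$ has the form $gP$, with
$f,g$ in $\cA$.
\defend
\end{definition}

Applying $E$ shows that $f=E(Pt)$ and $g=E(tP)$. Recall that a morphism
$(X,P)\to(Y,P')$ of $\Kar(\hA)$ is a morphism $t$ of $\hA$ with $t=P'tP$.
If $P$ and $P'$ are absorbing, we therefore have
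\begin{equation}\label{e:abs}
t=P'E(t)=E(t)P .
\end{equation}
Hence $E$ is a functor on objects with absorbing idempotents:
$E(t't)=E(t'E(t))=E(t')E(t)$.

\begin{proposition}\label{p:ff}
For a half-braiding $\ga$, the idempotent $P_\ga$ is absorbing. The functor
\[
\Phi:\ZA\to\Kar(\hA),\qquad (X,\ga)\mapsto(X,P_\ga),\qquad f\mapsto fP_\ga
\]
is fully faithful, and its inverse on morphisms is $E$.
\end{proposition}

\begin{proof}
The first claim, which is \eqref{e:idea}, follows from \eqref{e:factor} and
Lemma~\ref{l:slide}. The second follows from \eqref{e:abs} and \eqref{e:E}.
\end{proof}

We next recall the functors $I$ and $G$ of \cite{Kir,KT}.

\begin{definition}\label{d:IG}
Let $I(X)=\bigoplus_i X_iXX_i^*$. Let $\kappa_A:AXA^*\to I(X)$ be the unique
dinatural family for which $\sqrt{d_i}\,\kappa_i$ is the inclusion of the
$i$-th summand. The half-braiding $\Gamma$ of $I(X)$, and the functor
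$G:\hA\to\ZA$ with $G(X)=I(X)$, are given by
\[
\Gamma_B^\cup(1\ot\kappa_A\ot1)=\kappa_{BA},\qquad
G(w_A^\cup f)\,\kappa_B=\kappa_{BA}(1\ot f\ot1)
\quad\text{for }f:X\to AYA^* .
\]
On morphisms, $I=G\circ\htr$. Expanding $\kappa_{BA}$ by \eqref{e:res} gives
the pictures for $\Gamma$ and $G$ in \cite{T1}, with their coefficients
$\sqrt{d_i}\sqrt{d_j}$.
\defend
\end{definition}

\begin{proposition}\label{p:equiv}
The morphisms $e_X=P_\Gamma\kappa_\one:X\to\Phi G(X)$ are isomorphisms,
natural in $X\in\hA$, and
\begin{equation}\label{e:e}
e_X=\frac1\cD\sum_i d_i\,\kappa_iw_i^\cap,\qquad e_X^{-1}\kappa_A=w_A^\cup .
\end{equation}
Consequently $\Phi$ and $\Kar(G)$ are mutually quasi-inverse equivalences.
\end{proposition}

\begin{proof}
The formula for $e_X$ follows from \eqref{e:P} and the definition of
$\Gamma$. By Lemma~\ref{l:slide},
\begin{equation}\label{e:ew}
e_Xw_A^\cup=P_\Gamma w_A^\cup(1\ot\kappa_\one\ot1)
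=P_\Gamma\Gamma_A^\cup(1\ot\kappa_\one\ot1)=P_\Gamma\kappa_A .
\end{equation}
Define $e':I(X)\to X$ in $\hA$ on summands by $e'\kappa_i=w_i^\cup$.
Then $e_Xe'=P_\Gamma$ by \eqref{e:ew}, and
$e'e_X=\cD^{-1}\sum_id_i\,w_i^\cup w_i^\cap=1$.
So $e'=e_X^{-1}$, and applying it to \eqref{e:ew} completes \eqref{e:e}.

By Proposition~\ref{p:ff}, $t\mapsto E(e_Yte_X^{-1})$ is a functor
$\hA\to\ZA$ for which $e$ is natural. This functor is $G$, because by
\eqref{e:e} and \eqref{e:ew}
\[
E(e_Yw_A^\cup f e_X^{-1})\,\kappa_B=E(e_Yw_A^\cup fw_B^\cup)
=E(e_Yw_{BA}^\cup)(1\ot f\ot1)=\kappa_{BA}(1\ot f\ot1).
\]
Passing to direct summands gives $\mathrm{id}\simeq\Phi\circ\Kar(G)$.
As $\Phi$ is fully faithful, the last claim follows.
\end{proof}

\begin{corollary}\label{c:abs}
If $\nu_A:AX\to XA$ is a natural family and $P_\nu$ is an absorbing
idempotent, then $\nu$ is a half-braiding.
\end{corollary}

\begin{proof}
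Choose an isomorphism $t:(X,P_\nu)\to\Phi(Y,\mu)$. Then $E(t)$ is invertible,
and it intertwines $\nu$ and $\mu$ by \eqref{e:abs} and \eqref{e:E}.
\end{proof}

\section{Stacking Product on the Annulus}\label{s:cy}

Let $\Ann=S^1\times(0,1)$. An object of $\hCYA$ is a finite set of framed
points of $\Ann$ labeled by objects of $\cA$. Morphisms are linear
combinations of $\cA$-colored ribbon graphs in $\Ann\times[0,1]$, modulo
isotopy and the relations given by Reshetikhin--Turaev evaluation in balls.
By definition, $\CYA=\Kar(\hCYA)$. We take two facts from Kirillov and Tham.
\begin{itemize}
\item \cite[Proposition 6.7]{KT}
The category $\hCYA$ is pivotal under the product $\sot$, which puts the
first factor in the outer half of $\Ann$ and the second in the inner half.
The dual of an object is obtained by reflecting $(0,1)$ and dualizing the
labels. The (co)evaluations are radial cups and caps, and the pivotal map
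consists of vertical strands carrying that of $\cA$.
\item \cite[Example 8.2]{KT}
Fix $p\in S^1\times\{1/2\}$. Let $H(X)$ be the point $p$ labeled $X$.
Let $H[\psi]$ be the coupon $\psi$ on the vertical line through $p$, with its
two $A$-legs joined around the annulus.
Then $H:\hA\to\hCYA$ is an equivalence of linear categories.
\end{itemize}

\begin{definition}\label{d:hot}
Put $X\hot Y=XY$. For $\psi:AX\to X'A$, put
\[
[\psi]\hot1_Y=[(1\ot c_{Y,A}^{-1})(\psi\ot1_Y)],\qquad
1_Y\hot[\psi]=[(1_Y\ot\psi)(c_{A,Y}\ot1)],
\]
and in general $s\hot t=(s\hot1)(1\hot t)$.
\defend
\end{definition}

The following is observed in \cite{KT,T1}; we include the argument.

\begin{proposition}\label{p:H}
With the product $\hot$ and the duality maps of $\cA$, the category $\hA$ is
strict pivotal, and $\htr$ and $H$ are pivotal tensor functors.
\end{proposition}

\begin{proof}
Seen from the outside, a graph in $\Ann\times[0,1]$ is a diagram on the
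cylinder $S^1\times[0,1]$, and $\sot$ lays the first diagram over the second.
Let $m:H(X)\sot H(Y)\to H(XY)$ be the isomorphism that moves the front point
a little to the left of the rear one and then merges the two by an identity
coupon. Conjugating $H[\psi]\sot1$ by $m$ gives $\psi$ to the left of a
strand $Y$, with $A$ passing over $Y$. For $1\sot H[\psi]$ we get $\psi$ to
the right of $Y$, with $A$ passing under. Thus
$H(s\hot t)=m\,(Hs\sot Ht)\,m^{-1}$, that is, $\hot$ is $\sot$ transported
along $H$. The transported associator is the identity, since both ways of
merging three points are crossingless diagrams with identity coupons.
The same goes for the unit constraints, where $H(\one)$ is identified with
the empty object by erasing the strand $\one$.

One can also draw diagrams of $\cA$ on the radial wall through $p$, with the
outer boundary on the left. On this wall, stacking is juxtaposition, and the
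duality and pivotal maps of $\hCYA$ are by definition those of $\cA$.
This gives a pivotal tensor functor $W:\cA\to\hCYA$.
A quarter turn about the vertical line through $p$ carries a small diagram
on the wall to the same diagram on the cylinder, and it carries the merging
of two points along the wall to $m$. So it is a monoidal isomorphism
$W\simeq H\circ\htr$. Hence $\htr$ is pivotal for the structure transported
along $H$. As $\htr$ is the identity on objects, that structure is the one
stated.
\end{proof}

The completion $\Kar(\hA)$ is then pivotal, with
$(X,P)\hot(Y,P')=(XY,P\hot P')$. The dual of $(X,P)$ is $(X^*,P^*)$, with
evaluation $\ev_X(1\hot P)$ and coevaluation $(P\hot1)\,\coev_X$, and the
pivotal map is the identity. We also record two instances of
Definition~\ref{d:hot}:
\begin{equation}\label{e:wt}
w_A^\cup\hot1_Y=w_A^\cup(1\ot c_{Y,A^*}^{-1}),\qquad
1_Y\hot w_A^\cup=w_A^\cup(c_{A,Y}^{-1}\ot1).
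\end{equation}

\section{Reduced Tensor Product on $\ZA$ from Constant Terms}

We first write the pictures of \cite[Section 2.1]{T1} as formulas.
No property of these data is assumed.

\begin{definition}\label{d:red}
Let $M=(X,\ga)$ and $N=(Y,\mu)$ be objects of $\ZA$. Consider the
half-braidings $\alpha=\ga\ot c^{-1}$ and $\beta=c\ot\mu$ on $XY$, and put
\[
Q=\frac1\cD\sum_i d_i\,\alpha_i^\cup\beta_i^\cap,\qquad
(\ga\rot\mu)_A=\frac1\cD\sum_{i,j,k}d_id_j\,
(1\ot b_k)(\alpha_i\ot1)(1\ot\beta_j)(a_k\ot1),
\]
where $a_k:A\to X_iX_j$ and $b_k:X_iX_j\to A$ are dual bases.
The \emph{reduced tensor product} $M\rot N$ is the image of $Q$, with the
restriction of the natural family $\ga\rot\mu$. The remaining data are as
follows; inclusions of and projections onto the images of the $Q$'s are left
implicit.
\begin{itemize}
\item The product of morphisms, the associator and the pivotal map are those
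of $\cA$.
\item The unit is $I(\one)$. Its constraints $l:I(\one)\rot M\to M$ and
$r:M\rot I(\one)\to M$ are given by
\[
l\,(\kappa_A\ot1)=\cD^{-1/2}\,\ga_A^\cup(1\ot c_{X,A^*}^{-1}),\qquad
r\,(1\ot\kappa_A)=\cD^{-1/2}\,\ga_A^\cup(c_{A,X}^{-1}\ot1).
\]
\item The left dual is $M^\vee=(X^*,\ga^\vee)$, with
\begin{align*}
\ga^\vee_A&=(\ev_X\ot1_{X^*A})\,(c\ot\ga\ot c^{-1})_A\,(1_{AX^*}\ot\coev_X),\\
\ev_M&=\cD^{-1/2}\sum_i d_i\,\kappa_i\,(1\ot\ev_X\ot1)\,(c\ot\ga)_i^\cap,\\
\coev_M\,\kappa_A&=\cD^{-1/2}\,(\ga\ot c^{-1})_A^\cup\,(1\ot\coev_X\ot1).
\end{align*}
Right duals are formed in the same way from the right duality of $\cA$.
\defend
\end{itemize}
\end{definition}

\begin{proposition}\label{p:objects}
Let $R=P_\ga\hot P_\mu$.
\begin{enumerate}
\item[(a)] $Q=E(R)$ is idempotent, and $M\rot N$ is an object of $\ZA$.
If $Q=\iota\pi$ is the factorization through the image, then
$\pi R:\Phi(M)\hot\Phi(N)\to\Phi(M\rot N)$ is an isomorphism with inverse
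$R\iota$.
\item[(b)] $M^\vee$ is an object of $\ZA$, and $\Phi(M^\vee)=\Phi(M)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Definition~\ref{d:hot}, $P_\ga\hot1=P_\alpha$ and
$1\hot P_\mu=P_\beta$. So $R=P_\alpha P_\beta=P_\beta P_\alpha$ is an
idempotent endomorphism of $\Phi(XY,\alpha)$. By \eqref{e:PP} we have
$R=P_\alpha Q$, hence $Q=E(R)$. By Proposition~\ref{p:ff}, $Q$ is an
idempotent endomorphism of $(XY,\alpha)$ in $\ZA$, and $\Phi(Q)=R$.

Reading off the components of $P_\alpha P_\beta$ from \eqref{e:comp} gives
$R=P_{\ga\rot\mu}$, so $(\ga\rot\mu)_A=\alpha_A(1\ot Q)$.
Thus $M\rot N$ is the image of $Q$ in $\ZA$, and $\Phi$ takes it to an image
of $R$. Explicitly, if $P$ is the idempotent of $\Phi(M\rot N)$, then
\begin{equation}\label{e:split}
R=\iota P\pi .
\end{equation}

(b) By Definition~\ref{d:hot},
$P_\ga^*=(\ev_X\ot1)(1\hot P_\ga\hot1)(1\ot\coev_X)=P_{\ga^\vee}$.
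This idempotent has constant term $\ga^\vee_\one=1$. It is absorbing because
$P_\ga$ is, and duality is an anti-automorphism of $\hA$ that preserves
$\cA$. Now apply Corollary~\ref{c:abs}.
\end{proof}

\begin{proposition}\label{p:Phi}
The data of Definition~\ref{d:red} make $\ZA$ a pivotal multifusion
category. With the isomorphisms $\pi R$ and $u=\sqrt\cD\,e_\one$, the functor
$\Phi$ is a pivotal tensor equivalence.
\end{proposition}

\begin{proof}
Transport the pivotal monoidal structure of $\Kar(\hA)$ along the
equivalence $\Phi$, using Proposition~\ref{p:objects} and
$u:\one\simeq\Phi I(\one)$. This makes $\ZA$ pivotal multifusion and $\Phi$ a
pivotal tensor equivalence. The products, unit and duals are the required
objects, so we only have to identify the structure maps.
Each one is the constant term of the corresponding map in $\Kar(\hA)$, by
Proposition~\ref{p:ff}. The maps $\iota$ and $\pi$ come out of $E$ by
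\eqref{e:E}, and we again leave them implicit.

The product of morphisms $f,g$ is $E((f\ot g)R)=(f\ot g)Q$.
The pivotal map is $E(P_\ga)=1_X$.
For three objects, let $R_3$ be the $\hot$-product of their idempotents.
For either bracketing, \eqref{e:split} applied twice gives
$R_3=\iota_3P_3\pi_3$, where $\iota_3,\pi_3$ are the iterated inclusion and
projection and $P_3$ is the idempotent of the bracketed product.
So $\iota_3\pi_3=E(R_3)$. Thus both bracketings are the image of the
idempotent $E(R_3)$, and the associator, which is induced by $E(R_3)$, is the
identity of this image.

For the other maps, \eqref{e:e} and Lemma~\ref{l:slide} give
\[
u=\cD^{-1/2}\sum_id_i\,\kappa_iw_i^\cap,\qquad
u^{-1}\kappa_A=\cD^{-1/2}w_A^\cup,\qquad
E(P_\nu w_A^\cup)=\nu_A^\cup,\qquad E(w_A^\cap P_\nu)=\nu_A^\cap
\]
for any half-braiding $\nu$. Substitute these, using \eqref{e:wt} in the
first two lines below and naturality of $w$ in the last two:
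\begin{align*}
E\big(P_\ga(u^{-1}\hot1)\big)(\kappa_A\ot1)
&=\cD^{-1/2}E(P_\ga w_A^\cup)(1\ot c_{X,A^*}^{-1})=l\,(\kappa_A\ot1),\\
E\big(P_\ga(1\hot u^{-1})\big)(1\ot\kappa_A)
&=\cD^{-1/2}E(P_\ga w_A^\cup)(c_{A,X}^{-1}\ot1)=r\,(1\ot\kappa_A),\\
E\big(u\,\ev_X(1\hot P_\ga)\big)
&=\cD^{-1/2}\sum_id_i\,\kappa_i(1\ot\ev_X\ot1)E(w_i^\cap P_{c\ot\ga})=\ev_M,\\
E\big((P_\ga\hot1)\,\coev_X\,u^{-1}\big)\kappa_A
&=\cD^{-1/2}E(P_{\ga\ot c^{-1}}w_A^\cup)(1\ot\coev_X\ot1)=\coev_M\,\kappa_A .
\end{align*}
The constant terms on the left are the transported unit constraints,
evaluation and coevaluation. Proposition~\ref{p:objects}(b) and the last two
lines apply equally to right duals.
\end{proof}

\begin{theorem}[Tham]\label{t:main}
The diagram \eqref{e:main} is a commutative diagram of pivotal tensor
functors, in which $H$, $\Kar(H)$ and $\Kar(G)$ are equivalences.
In particular, $(\ZA,\rot)\simeq(\CYA,\sot)$ as pivotal multifusion
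categories.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:H}, $\htr$ is a pivotal tensor functor and $H$ is a
pivotal tensor equivalence. Completing $H$ gives the right square.
By Propositions~\ref{p:equiv} and~\ref{p:Phi}, $\Kar(G)$ is quasi-inverse to
a pivotal tensor equivalence, so it is one itself.
Give $G=\Kar(G)\circ\Kar$ and $I=G\circ\htr$ the composite structures.
Then they are pivotal tensor functors and both triangles commute.
\end{proof}

\begin{remark}
The tensor structure obtained on $I$ and $G$ is also the one in \cite{T1}.
By construction it is $J=E\big(e_{XY}(e_X^{-1}\hot e_Y^{-1})\big)$.
By \eqref{e:wt}, $w_A^\cup\hot w_B^\cup=w_{AB}^\cup\,\sigma$, where
$\sigma:AXA^*BYB^*\to ABXYB^*A^*$ passes $A^*$ over $BYB^*$ and $B$ under
$X$. So \eqref{e:e} and \eqref{e:ew} give
$J(\kappa_A\ot\kappa_B)=\kappa_{AB}\,\sigma$.
Expanding $\kappa_{AB}$ by \eqref{e:res} gives Tham's picture for $J$, with
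its coefficient $\sqrt{d_i}\sqrt{d_j}\sqrt{d_k}$.
\defend
\end{remark}

\end{document}
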